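# How many statistics determine a law on Wiener chaos?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourth and six moment theorems reduce convergence on Wiener chaos to a few expectations, but only for special limits. We determine how many expectations are needed for arbitrary limits. For every $q\ge3$ there are $m$ test functions whose expectations determine the law of each normalized Wiener polynomial of degree at most $q$ up to $\exp(-c\log^2m)$ in total variation. No $m$ test functions do better than $\exp(-C\log^2 m)$, even inside the $q$th chaos. We also show that the set of these laws has metric entropy $\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$, and we obtain the sharp comparison $d_{TV}\le d_K\exp(C\sqrt{\log(1/d_K)})$ with the Kolmogorov distance. The upper bounds follow from a dimension-free approximation of densities by piecewise polynomials, which we prove using random sections and Hodge theory.

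## 1. Introduction

Fix an isonormal Gaussian process over an infinite-dimensional real separable Hilbert space, with Wiener chaoses $\mathcal H_1,\mathcal H_2,\dots$, and an integer $q\ge2$. We write $\mathcal P_q$ for the set of elements of $\mathcal H_1\oplus\dots\oplus\mathcal H_q$ with variance one, and we put $\mathcal P_q^\circ=\mathcal P_q\cap\mathcal H_q$.

Nualart and Peccati [20] discovered that Gaussian convergence in $\mathcal P_q^\circ$ is decided by the fourth moment. Nourdin and Peccati [15, 16] made this quantitative and treated Gamma limits. Eichelsbacher and Thäle [7] reached the Variance-Gamma distributions. They proved a quantitative six moment theorem on $\mathcal H_2$ and conjectured a six moment theorem on higher chaoses. Criteria for combinations of chi-squared variables were found in [3, 18]. Each of these results concerns a small family of limits. The full set of limits was described only recently. By a theorem of Herry, Malicet and Poly [8], each of them is the law of an element of $\mathcal P_q$; see also [1].

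This leads to the general form of the question behind the moment theorems. How many expectations are needed to control the distance to an *arbitrary* limit, on a chaos of *arbitrary* order? We answer it up to the constants in the exponents. For every large $m$ there are functions $h_1,\dots,h_m:\mathbb R\to[-1,1]$, depending only on $q$ and $m$, such that
$$d_{TV}(F,G)\le m\max_{i\le m}\big|\mathbb Eh_i(F)-\mathbb Eh_i(G)\big|+e^{-c\log^2m}\qquad(F,G\in\mathcal P_q).\tag{1.1}$$
Conversely, let $q\ge3$ and take any $m$ functions of polynomial growth, for example the first $m$ powers. Then there are $F,G\in\mathcal P_q^\circ$ for which all $m$ expectations agree, while
$$d_{TV}(F,G)\ge e^{-C\log^2m}.\tag{1.2}$$
These statements concern all limits at once. They do not decide the conjecture of [7], which concerns one family.

The same scale governs the size of the set of laws. Let $\mathcal N_q(\varepsilon)$ be the largest number of elements of $\mathcal P_q$ at mutual total variation distance greater than $\varepsilon$. We prove that
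$$\log\log\mathcal N_q(\varepsilon)\asymp\sqrt{\log(1/\varepsilon)}\qquad(q\ge3),\tag{1.3}$$
whereas $\log\mathcal N_2(\varepsilon)\le C\log^3(1/\varepsilon)$. This measures the gap between the second chaos and all higher ones. Finally, we show that
$$d_{TV}(F,G)\le d_K(F,G)\exp\Big(C\sqrt{\log(1/d_K(F,G))}\Big)\qquad(F,G\in\mathcal P_q),\tag{1.4}$$
and that this is optimal for $q\ge3$, up to the value of $C$. Thus every polynomial Berry–Esseen rate on Wiener chaos, central or not, holds in total variation with the same exponent.

To our knowledge, the best earlier general comparison is $d_{TV}\le Cd_W^{1/(q+1)}$. It is due to Kosov [12], who improved a result of Nourdin and Poly [19]; see [13] for recent developments. Up to logarithms it gives $d_K^{1/(q+1)}$ on the right of (1.4), and the underlying regularity estimate gives an entropy bound that is a power of $1/\varepsilon$. The regularity lemmas of [6, 9, 11] decompose a Gaussian polynomial into a bounded number of regular ones, but their size bounds are far too large for the present purpose, and we do not use them.

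Our main tool is Theorem 4.1. It says that the density of every $F\in\mathcal P_q$ is $\varepsilon$-close to a piecewise polynomial with $\exp(C\sqrt{\log(1/\varepsilon)})$ pieces. The proof has four steps.

1. We restrict $F$ to a random sphere in $k\asymp\sqrt{\log(1/\varepsilon)}$ variables. Hodge theory shows that the density of the restriction is analytic, with explicit bounds, away from its complex critical values.
2. A critical value that moves quickly with the sphere is rarely close to a given point.
3. The critical values that move slowly are, with overwhelming probability, close to one of $e^{Ck}$ fixed points.
4. A smoothing argument combines the spheres, with total error $e^{-ck^2}$.

Sections 2 and 3 contain the Gaussian and the geometric tools. Theorem 4.1 is proved in Section 4. In Section 5 we construct the examples and derive (1.1)–(1.4). Period integrals were recently applied to Gaussian polynomials by Assaad [2], for the different problem of recovering a polynomial from correlated moments.

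## 2. Elements of Gaussian analysis

**Conventions.** The letters $c,C$ denote positive constants that depend only on $q$ and may change from line to line. The integer $k$ is always larger than such a constant. The norm of a tensor is its Hilbert–Schmidt norm.

**Distances and densities.** We write $d_{TV}(F,G)=\sup_A|\mathbb P(F\in A)-\mathbb P(G\in A)|$. The same supremum over half-lines is $d_K$, and $d_W$ is the Wasserstein distance. By [12], every $F\in\mathcal P_q$ has a density $p_F$, and
$$\|p_F(\cdot+h)-p_F\|_1\le C|h|^{1/q},\qquad\mathbb P(F\in I)\le C|I|^{1/q}\tag{2.1}$$
for all $h\in\mathbb R$ and all intervals $I$. On $\mathcal P_q$ we have
$$d_K\le d_{TV}\le Cd_W^{1/(q+1)},\qquad d_W\le Cd_K^{1/2},\tag{2.2}$$
where the last inequality follows from Chebyshev's inequality.

**Polynomials.** Let $X$ be a standard Gaussian vector in $\mathbb R^n$, and let $\Pi_J$ be the orthogonal projection onto the polynomials of degree at most $J$. For a non-zero polynomial $T$ of this kind, the Carbery–Wright inequality [4] states that
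$$\mathbb P\big(|T(X)|\le t\|T\|_2\big)\le C_0J\,t^{1/J},\tag{2.3}$$
with $C_0$ absolute. If $U$ is a standard Gaussian vector having correlation $\varrho$ with $X$, Nelson's hypercontractivity theorem [17] gives
$$\big\|\mathbb E[h(U)\mid X]\big\|_{1+\varrho^{-2}}\le\|h(U)\|_2.\tag{2.4}$$

Let $\sigma$ be the uniform distribution on $S^{k-1}$. A polynomial $w$ of degree at most $J$ on $\mathbb R^k$ agrees on $S^{k-1}$ with a harmonic polynomial $\sum_{|\alpha|\le J}w_\alpha\theta^\alpha$, and
$$\sum_\alpha|w_\alpha|\le(k+2J)^J\|w\|_{L^2(\sigma)}.\tag{2.5}$$
Indeed, its homogeneous part $h$ of degree $j$ has squared Gaussian norm $\sum_{|\alpha|=j}\alpha!\,w_\alpha^2\le(k+2j)^j\|h\|^2_{L^2(\sigma)}$, and there are at most $(k+1)^J$ monomials.

**Rotations and random spheres.** For an independent copy $X'$ of $X$ put $X_\phi=X\cos\phi+X'\sin\phi$. For each $\phi$, the pair $(X_\phi,\partial_\phi X_\phi)$ has the law of $(X,X')$.

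The next lemma says that the conditional probability of an event about a random sphere, given one point of that sphere, is a very smooth function of the point.

**Lemma 2.1.** *Let $Y$ be an $n\times k$ standard Gaussian matrix. Let $\theta\in S^{k-1}$ be independent of $Y$, with $\sigma$-density at most $2^k$. Put $X=Y\theta$, which is a standard Gaussian vector, and $b(X)=\mathbb P(Y\in\mathcal B\mid X)$ for a Borel set $\mathcal B$. With $J=5^k$ and $\varepsilon_0=2^{-k^2/7}$,*
$$\|b^i-\Pi_Jb^i\|_2\le\varepsilon_0\qquad(0\le i\le2k).$$

*Proof.* Let $l=2^k$, let $\theta'$ be an independent copy of $\theta$, and let $\Pi_lH=0$ and $\|H\|_2=1$. The Cauchy–Schwarz inequality and Mehler's formula give
$$(\mathbb E[bH])^2\le\mathbb E[H(Y\theta)H(Y\theta')]\le\mathbb E(\theta\cdot\theta')^l\le2^k\prod_{0\le j<l/2}\frac{2j+1}{2j+k}\le2^k\Big(\frac kl\Big)^{(k-1)/2}.$$
Hence $\|b-\Pi_lb\|_2\le2^{-k^2/6}$.

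To pass to powers, we work on circles. For a function $u$ with chaos components $u_j$, let $e_r(u)$ be the $L^2(\mathbb P\otimes d\phi/2\pi)$-norm of the part of $\phi\mapsto u(X_\phi)$ with frequencies of modulus greater than $r$. Since $\mathbb E[u(X_0)u(X_\phi)]=\sum_j\|u_j\|_2^2\cos^j\phi$, we have
$$e_r(u)^2=\sum_j\|u_j\|_2^2\,\mathbb P(|S_j|>r),$$
where $S_j$ is a simple random walk. As $\mathbb P(|S_j|\le r)\le(r+1)/\sqrt j$, it follows that
$$e_r(u)\le\|u-\Pi_ru\|_2,\qquad\|u-\Pi_{4(r+1)^2}u\|_2\le\sqrt2\,e_r(u).$$
The de la Vallée Poussin mean of $b(X_\phi)$ has degree at most $2l$, is bounded by $3$, and lies within $e_l(b)$ of $b(X_\phi)$. Its $i$th power shows that $e_{4kl}(b^i)\le i3^i2^{-k^2/6}$. Finally, $4(4kl+1)^2\le J$. ∎

## 3. Elements of algebraic geometry

**Real algebraic curves.** We need two classical estimates in a form that is singly exponential in the dimension. The second is a version of Yomdin's quantitative Sard theorem [23].

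**Lemma 3.1.** *Let $\mathcal C\subset\mathbb R^N$ be the set where $N-1$ polynomials of degree at most $d$ vanish and have independent gradients. Let $\Phi$ be a rational map into a Euclidean space, whose numerators and common denominator have degree at most $D$. Then*
$$\int_{\mathcal C\cap\{|\Phi|\le r\}}|d\Phi|\le18\,rD\,d^{N-1}.$$

*Proof.* For scalar $\Phi$, the points of $\mathcal C$ with $\Phi=t$ and $d\Phi\ne0$ are nondegenerate solutions of a square system. By Bézout's theorem there are at most $Dd^{N-1}$ of them, so the area formula gives the bound $2rDd^{N-1}$.

In general, apply this to $\langle g,\Phi\rangle$ with radius $3r$, where $g$ is standard Gaussian, and average. For $|a|\le r$, the Cauchy–Schwarz and Chebyshev inequalities give
$$\mathbb E\big[|\langle g,v\rangle|\mathbf 1_{\{|\langle g,a\rangle|\le3r\}}\big]\ge\big(\sqrt{2/\pi}-1/3\big)|v|\ge|v|/3.\qquad∎$$

**Lemma 3.2.** *Let $f$ be a real polynomial of degree at most $d$ on $\mathbb R^N$, where $d\ge2$. The set of $z\in\mathbb R$ such that $|f(\zeta)-z|\le\gamma$ and $|\nabla f(\zeta)|\le\gamma$ for some $|\zeta|\le1$ has measure at most $216(2d)^{N+1}\gamma$.*

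*Proof.* We may take $\gamma=1$. For $u=(\zeta,s)\in\mathbb R^{N+1}$ put $g(u)=f(\zeta)+s$ and $E(u)=|\nabla g(u)|^2+|u-a|^2$. By the theorems of Sard and Fubini we can choose $|a|\le1$ such that $E$ is a Morse function on $\{g=z\}$ for almost every $z$.

If $z$ belongs to the set in question, the minimum of $E$ on $\{g=z\}$ is at most $8$. For almost every such $z$, the minimizer and its Lagrange multiplier lie on the regular part $\mathcal C$ of the curve $\nabla E=\mu\nabla g$. On $\{E\le8\}$ we have $|\nabla g|\le3$ and $|u|\le4$. So the measure is at most $3\int_{\mathcal C\cap\{|u|\le4\}}|du|$, and Lemma 3.1 applies. ∎

**Hodge norms.** Let $(V_s)_{|s|<1}$ be a smooth holomorphic family of compact complex submanifolds of a projective space. Let $\beta$ be their middle Betti number. The family is differentiably trivial, so the cohomology groups of the fibres are identified. For a class $v$ of middle degree, let $\|v\|_s$ be the $L^2$-norm of its harmonic representative on $V_s$, for the Fubini–Study metric. Then, with $C_0$ absolute,
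$$\|v\|_s\le\exp(C_0\beta^{3/2})\,\|v\|_{s'}\qquad(|s|,|s'|\le1/2).\tag{3.1}$$
The same inequality follows for the dual norms on homology.

This is a form of the distance-decreasing property of period maps, due to Griffiths and Schmid. We recall how the explicit constant is obtained. By the Lefschetz decomposition, the cohomology is an orthogonal sum of polarized variations of Hodge structure. On each summand $\|\cdot\|_s$ is a constant multiple of the Hodge norm. The flat connection differs from a metric connection by $\vartheta+\vartheta^*$, where $\vartheta$ is the Higgs field. For a polarized variation of rank $r$ on the punctured unit disc, Simpson's basic estimate [22], in the form given by Sabbah and Schnell [21], reads
$$|\vartheta_{\partial/\partial t}|\le\frac12\binom{r+1}{3}^{1/2}\frac1{|t|\,|\log|t||}.$$
Applied to punctured discs of radius $1/4$, it bounds the gradient of $\log\|v\|_s$ on $|s|\le1/2$. This gives (3.1).

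**A model of the sphere.** In order to apply (3.1), we realize a nearly uniform measure on $S^{k-1}$ by a form without poles on a projective manifold of degree $2^{k+1}$. Put
$$\ell_j(u)=\sum_{i=1}^k\frac{u_i}{1+ij/k^2}\quad(0\le j\le k),\qquad\theta^2=(\theta_1^2,\dots,\theta_k^2).$$
Let $V$ be the set of $(\theta,y)\in\mathbb C^{2k}$ at which
$$g_0=\ell_0(\theta^2)-1,\qquad g_j=\ell_j(\theta^2)-y_j^2\quad(1\le j\le k)$$
all vanish. Let $\overline V\subset\mathbb P^{2k}$ be defined by the homogenized equations, and let $V_\infty$ be its hyperplane section at infinity. The real points of $V$ with all $y_j>0$ form a manifold $V_+$, on which $2^{-1/2}\le y_j\le1$. We identify $V_+$ with $S^{k-1}$ through $\theta$.

**Lemma 3.3.** *The varieties $\overline V$ and $V_\infty$ are smooth complete intersections. There is a holomorphic $(k-1)$-form $\Omega$ on $\overline V$ with $\int_V|\Omega\wedge\overline\Omega|\le\exp(k^C)$, whose restriction to $V_+$ is a probability measure $\nu$ with $\sigma$-density at most $2^k$.*

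*Proof.* By Cauchy's determinant formula, all minors of the matrix $\mathsf A=((1+ij/k^2)^{-1})_{j,i}$ are non-zero. They are rational with denominators at most $(2k^2)^{k^2}$, so their modulus is at least $e^{-k^3}$. In particular, any $k$ of the forms $u_1,\dots,u_k,\ell_0,\dots,\ell_k$ are independent.

Hence at least $k+2$ homogeneous coordinates are non-zero at each point of $\overline V$. The Jacobian of the equations is the matrix $(\mathsf A\,|-I)$, with each column multiplied by twice the corresponding coordinate. It therefore has full rank, even after one column is deleted. This proves smoothness.

Let $\Omega$ be the Poincaré residue of $d\theta\wedge dy/(g_0\cdots g_k)$, normalized to have mass one on $V_+$. It is holomorphic on $\overline V$ because $2(k+1)\ge2k+1$. On $V_+$ it is proportional to $\sigma/(y_1\cdots y_k)$, which gives the density bound. In the variables $u=\theta^2$,
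$$\int_V|\Omega\wedge\overline\Omega|\le k^{Ck}\int_{\{\ell_0=1\}}\frac{d\,\mathrm{Leb}(u)}{|u_1\cdots u_k\,\ell_1(u)\cdots\ell_k(u)|}.$$
At each $u$, all but the $k-1$ smallest of the $2k$ factors are at least $e^{-k^C}|u|$ in modulus. Those $k-1$ forms are affine coordinates $t_i$ on the hyperplane, with Jacobian at least $e^{-k^C}$, and $|u|\ge(1+|t_i|)/(2k)$. Summing over their possible choices, we bound the last integral by
$$e^{k^C}\Big(\int_{\mathbb C}|t|^{-1}(1+|t|)^{-(k+1)/(k-1)}\,d\,\mathrm{Leb}(t)\Big)^{k-1}=e^{k^C}\big(\pi(k-1)\big)^{k-1}.\qquad∎$$

Call a real polynomial $P(\theta,y)$ of degree at most $q$ *generic* if its part of degree $q$ cuts out a smooth divisor in $V_\infty$ and all complex critical points of $P|_V$ are nondegenerate. By the theorems of Bertini and Sard, the other polynomials lie in a proper algebraic subset. We write $\nabla_S$ for the gradient on $V_+\cong S^{k-1}$.

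**Proposition 3.4.** *Let $P$ be generic, $z\in\mathbb R$, $\gamma>0$ and $A\ge k$. Assume that*

(i) *$P$ agrees on $V$ with a real polynomial of degree at most $q$ whose coefficients are bounded by $A$;*

(ii) *$|P-z|+|\nabla_SP|\ge1/A$ on $V_+$;*

(iii) *$P|_V$ has no critical value in the complex disc $|s-z|<\gamma$.*

*Then the density $\rho$ of $P$ under $\nu$ extends from $(z-\gamma,z+\gamma)$ to a holomorphic function on this disc, and*
$$|\rho(s)|\le\gamma^{-1}A^{Ck}\exp(e^{Ck})\qquad(|s-z|\le\gamma/4).$$

*Proof.* By genericity and (iii), the closures $V_s$ of $V\cap\{P=s\}$ form a smooth projective family over the disc. Their Betti numbers are at most $e^{Ck}$, by Milnor's bound [14]. The residue $\Omega_s$ of $\Omega/(P-s)$ is a holomorphic form of top degree on $V_s$, and it depends holomorphically on $s$.

For real $s$, the oriented boundaries $\Gamma_s=\partial(V_+\cap\{P\le s\})$ are isotopic. They therefore represent a single homology class $\Gamma$, and
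$$\rho(s)=\int_\Gamma\Omega_s .$$
This formula gives the holomorphic extension. It also gives $|\rho(s)|\le\|\Gamma\|_s\|\Omega_s\|_s$. By Fubini's theorem and Lemma 3.3, the integral of $\|\Omega_s\|_s^2$ over the disc is at most $\exp(k^C)$. The mean value inequality and (3.1) now yield
$$|\rho(s)|\le\gamma^{-1}\exp(e^{Ck})\,\|\Gamma\|_z\qquad(|s-z|\le\gamma/4).$$

It remains to show that $\|\Gamma\|_z\le A^{Ck}$. We use the representative of $P$ from (i). By (ii), the Jacobian of $(g_0,\dots,g_k,P)$ has least singular value at least $A^{-C}$ on $\Gamma_z$. Within distance one of $\Gamma_z$, the second derivatives are at most $A^C$. So there is $r=A^{-C}$ with the following two properties.

- Within distance $3r$ of each point of $\Gamma_z$, the manifolds $V_z$ and $\Gamma_z$ are graphs of slope at most one over their tangent spaces. In particular $\operatorname{vol}(\Gamma_z)\le A^{Ck}$.
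- The nearest point projection $\pi$ onto $V_z$ is smooth on the $r$-neighbourhood of $\Gamma_z$ in $\mathbb C^{2k}$, and the non-zero singular values of $d\pi$ lie in $[1/2,2]$.

For a closed form $\alpha$ on $V_z$ and $a\in\mathbb C^{2k}$ with $|a|<r$, we have $\int_{\Gamma_z}\alpha=\int_{\Gamma_z+a}\pi^*\alpha$. Averaging over $a$ gives
$$\Big|\int_{\Gamma_z}\alpha\Big|\le A^{Ck}\sup_{x\in\Gamma_z}\int_{B(x,r)}|\alpha|\circ\pi\le A^{Ck}\|\alpha\|_{L^2(V_z)}.$$
The last step uses the coarea formula and the Cauchy–Schwarz inequality. On this region the Euclidean and Fubini–Study metrics differ by a factor of at most $k^C$. ∎

## 4. A dimension-free approximation of densities

**Theorem 4.1.** *Let $q\ge2$ and $0<\varepsilon\le1/2$, and put $M=\exp(C\sqrt{\log(1/\varepsilon)})$. For every $F\in\mathcal P_q$ there are at most $M$ disjoint intervals and a function $p$, equal to a polynomial of degree at most $M$ on each interval and to zero elsewhere, such that $\|p_F-p\|_1\le\varepsilon$.*

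### 4.1 Critical values depending on a Gaussian parameter

Let $f(x,\zeta)$ be a complex polynomial on $\mathbb C^n\times\mathbb C^N$ of degree at most $d=2q$. A nondegenerate critical point of $f(x,\cdot)$ extends to a holomorphic function $\zeta(\cdot)$ near $x$. We call $\chi=f(\cdot,\zeta(\cdot))$ a *branch* at $x$. Note that $D\chi=\nabla_xf$. For $z\in\mathbb R$ and $\gamma>0$ define
$$B(z,\gamma)=\{x\in\mathbb R^n:\ |\chi(x)-z|\le\gamma\text{ for some branch }\chi\},$$
$$B^*(z,\gamma)=\{x\in\mathbb R^n:\ |\chi(x)-z|,\ |D\chi(x)|,\dots,|D^d\chi(x)|\le\gamma\text{ for some branch }\chi\}.$$
Thus $B^*$ describes critical values that are close to $z$ and move slowly. The first lemma shows that the rest of $B$ is thin. Its proof adapts Kane's rotation argument [10].

**Lemma 4.2.** *Let $\lambda,J\ge1$, and let $w$ be a real polynomial of degree at most $J$. Then*
$$\mathbb E\big[w(X)^2\,\mathbf 1\{X\in B(z,\gamma)\setminus B^*(z,\lambda^d\gamma)\}\big]\le e^{CN}J\lambda^{-1}\|w\|_2^2.$$

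*Proof.* Put $\Phi_0=\chi-z$ and $\Phi_j=D^j\chi$. On the set in question, some branch and some $j<d$ satisfy $|\Phi_j|\le\lambda^j\gamma$ and $|\Phi_{j+1}|>\lambda^{j+1}\gamma$. A fixed tensor $\Phi$ satisfies $\mathbb E|\Phi[X']|\ge|\Phi|/2$. We replace $(X,X')$ by $(X_\phi,\partial_\phi X_\phi)$ and average over $\phi$. This bounds the left-hand side by
$$\sum_{j<d}\frac2{\lambda^{j+1}\gamma}\,\mathbb E\Big[\sup_\phi w(X_\phi)^2\int_0^{2\pi}\sum_{\text{branches at }X_\phi}\mathbf 1_{\{|\Phi_j|\le\lambda^j\gamma\}}\,|\partial_\phi\Phi_j|\,\frac{d\phi}{2\pi}\Big].$$

Fix $X$ and $X'$. The points $(\cos\phi,\sin\phi,\zeta)$ occurring here are regular points of a curve in $\mathbb R^{2N+2}$ given by $2N+1$ equations of degree at most $d$. By implicit differentiation and Cramer's rule, $\Phi_j$ is a rational function of these coordinates of degree at most $CN$. Lemma 3.1 bounds the integral by $e^{CN}\lambda^j\gamma$. Finally, $w(X_\phi)$ is a trigonometric polynomial of degree at most $J$, so $\mathbb E\sup_\phi w(X_\phi)^2\le(2J+1)\|w\|_2^2$. ∎

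The second lemma confines the slowly moving critical values. It is essential that the bound does not depend on $n$ and is only polylogarithmic in $1/\varepsilon$.

**Lemma 4.3.** *For $0<\varepsilon\le1/3$, the set $Z=\{z\in\mathbb R:\mathbb P(X\in B^*(z,\gamma))\ge\varepsilon\}$ has measure at most $e^{CN}\log^C(1/\varepsilon)\,\gamma$.*

*Proof.* The idea is that a slowly moving critical value persists along a long complex line. This line leads from a rare parameter to a typical one.

Let $r=Nd$ and $R=\sqrt{2\log(1/\varepsilon)}$. Let $W_0,\dots,W_r$ be independent standard complex Gaussian vectors in $\mathbb C^n$, independent of $X$. Put $U=X+RW_0$ and
$$g(v,\zeta)=f\Big(U+R\sum_{i=1}^rv_iW_i,\ \zeta\Big),\qquad(v,\zeta)\in\mathbb C^r\times\mathbb C^N.$$
With $\gamma'=C(NR)^C\gamma$, let $\mathcal E_z$ be the event that some $(v,\zeta)$ satisfies
$$\max_i|v_i|\le1,\qquad\nabla_\zeta g=0,\qquad|g-z|+|\nabla_vg|\le\gamma'.$$

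*Step 1: $\mathbb P(\mathcal E_z\mid X=x)\ge1/(2r+2)$ for $x\in B^*(z,\gamma)$.* Let $\chi$ be the branch in the definition of $B^*$, and let $\zeta$ be its critical point at $x$. For $W=\sum_{i=0}^rv_iW_i$, the condition
$$\nabla_\zeta f(x+sW,\zeta)=0\quad\text{for all }s\in\mathbb C\tag{4.1}$$
consists of at most $r$ homogeneous equations of positive degree in $(v_0,\dots,v_r)$. It therefore has a non-zero solution. By exchangeability of the $W_i$, with probability at least $1/(r+1)$ it has a solution with $v_0=1=\max_i|v_i|$.

For $1\le j\le d$, Wick's formula for complex Gaussians gives $\mathbb E|D^j\chi(x)[W_{i_1},\dots,W_{i_j}]|^2\le j!\,\gamma^2$. By Markov's inequality, all these numbers are at most $CN^C\gamma$ in modulus, outside an event of probability $1/(2r+2)$.

Suppose that both favourable events occur. By (4.1) and the uniqueness in the implicit function theorem,
$$f(x+sW,\zeta)=\chi(x+sW),\qquad\nabla_xf(x+sW,\zeta)[W_i]=D\chi(x+sW)[W_i]$$
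for small $s$. The left-hand sides are polynomials in $s$ of degree at most $d$ and $d-1$. Their coefficients are thus Taylor coefficients of the right-hand sides, and we have just bounded those. Taking $s=R$ shows that $\mathcal E_z$ occurs.

*Step 2: $\mathbb P(\mathcal E_z)\ge cN^{-2}$ for $z\in Z$.* Let $h=\mathbb P(\mathcal E_z\mid\operatorname{Re}U)$. The vectors $\operatorname{Im}U,W_1,\dots,W_r$ are independent of $(X,\operatorname{Re}U)$, so $\mathbb P(\mathcal E_z\mid X)=\mathbb E[h\mid X]$. The correlation of $X$ and $\operatorname{Re}U$ is $(1+R^2/2)^{-1/2}$. By (2.4) with exponent $p=2+\log(1/\varepsilon)$, and by Step 1,
$$\mathbb P(\mathcal E_z)^{1/2}\ge\|h\|_2\ge\big\|\mathbb E[h\mid X]\big\|_p\ge\frac{\varepsilon^{1/p}}{2r+2}\ge\frac1{e(2r+2)}.$$

*Step 3.* Fix $g$. Apply Lemma 3.2 to $\operatorname{Re}g(2\sqrt r\,v,R'\zeta)$ on $\mathbb R^{2(r+N)}$, with tolerance $2\sqrt r\,\gamma'$, and let $R'\to\infty$. It follows that the set of $z$ for which $\mathcal E_z$ occurs has measure at most $e^{CN}\gamma'$. Fubini's theorem and Step 2 complete the proof. ∎

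### 4.2 A local estimate

**Proposition 4.4.** *There is an integer $L\le e^{Ck}$ with the following property. Let $F$ be a real polynomial of degree at most $q$ on $\mathbb R^n$ with $\|F\|_2=1$, and let $2^{-k^2}\le\gamma\le2^{k^2}$. Then there is a set $Z_\gamma\subset\mathbb R$ of measure at most $e^{Ck}\gamma$ such that*
$$|\mathbb E\psi(F(X))|\le2^{-k^2/8}$$
*whenever $z\notin Z_\gamma$ and $\psi$ is supported in $[z-\gamma/8,z+\gamma/8]$, bounded by one, $4^{k^2}$-Lipschitz, and satisfies $\int\psi(t)t^j\,dt=0$ for $0\le j<L$.*

*Proof.* Let $X=Y\theta$, $J$ and $\varepsilon_0$ be as in Lemma 2.1, where $\theta$ has the law $\nu$ from Lemma 3.3. Let $Q_\xi(\theta,y)$ be the polynomial of degree at most $q$ whose coefficients $\xi$ are independent standard Gaussians, independent of everything else. Put $\delta=e^{-J^2}$ and
$$P(\theta,y)=F(Y\theta)+\delta\,Q_\xi(\theta,y).$$
We apply Section 4.1 to the Lagrangian $f=P+\sum_{j=0}^k\mu_jg_j$, with Gaussian parameter $x=(Y,\xi)$ and $\zeta=(\theta,y,\mu)\in\mathbb C^{3k+1}$. Its nondegenerate critical points correspond to those of $P|_V$, with the same values.

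Choose $\lambda=e^{Ck}$ such that the factor $e^{CN}J\lambda^{-1}$ in Lemma 4.2 is at most $2^{-k-1}$, and set
$$Z_\gamma=\big\{z:\ \mathbb P\big((Y,\xi)\in B^*(z,\lambda^d\gamma)\big)\ge2^{-k^2}\big\}.$$
By Lemma 4.3, this set has measure at most $e^{Ck}\gamma$. Fix $z\notin Z_\gamma$. Call $Y$ *good* if
$$\|F(Y\cdot)\|_{L^2(\sigma)}\le2^{k^2}\qquad\text{and}\qquad\mathbb P_\xi\big((Y,\xi)\in B(z,\gamma)\big)\le1/2.$$
Let $\mathcal B$ be the set of all other $Y$. We claim that every real polynomial $w$ on $\mathbb R^n$ of degree at most $J$ satisfies
$$\mathbb E\big[\mathbf 1_{\{Y\in\mathcal B\}}\min(w(X)^2,1)\big]\le2^{-k}\|w\|_2^2+\varepsilon_0,\tag{4.2}$$
$$\big|\mathbb E\big[\mathbf 1_{\{Y\notin\mathcal B\}}\psi(F(X))\,w(X)\big]\big|\le\varepsilon_0\|w\|_2.\tag{4.3}$$

*Step 1: proof of (4.2).* The first condition for being good fails with probability at most $4^{-k^2}$. The indicator that the second one fails is at most $2\,\mathbb P_\xi((Y,\xi)\in B(z,\gamma))$. The part of $B(z,\gamma)$ inside $B^*(z,\lambda^d\gamma)$ has probability at most $2^{-k^2}$. For the remaining part, fix $\theta$ and apply Lemma 4.2 to the polynomial $(Y,\xi)\mapsto w(Y\theta)$.

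*Step 2: good spheres have analytic densities.* Fix a good $Y$. We show that, with $\xi$-probability at least $1/4$, we have $|\xi|\le k^C$ and Proposition 3.4 applies with $A=\delta^{-2k}$.

Almost surely $P$ is generic, and hypothesis (iii) holds with probability at least $1/2$. With probability at least $7/8$ we have $|\xi|\le k^C$. In that case (i) follows from (2.5), and the function $|P-z|+|\nabla_SP|$ is $K$-Lipschitz on the sphere, with $K=4^{k^2}$.

At a fixed point of the sphere, the constant term of $Q_\xi$ and its terms linear in $\theta$ give the $k$-dimensional vector $(P-z,\nabla_SP)$ a density of at most $\delta^{-k}$. Take a $1/(AK)$-net with at most $(CAK)^{k-1}$ points. By a union bound, the probability that $|\xi|\le k^C$ and (ii) fails is at most
$$(CAK)^{k-1}\Big(\frac4{A\delta}\Big)^k\le(CK\delta)^k\le\frac18 .$$
So, on an event of probability at least $1/4$, the density $\rho$ is holomorphic and bounded by $\gamma^{-1}\exp(e^{Ck})$ on $|s-z|\le\gamma/4$.

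*Step 3: proof of (4.3).* Keep $Y$ fixed and let $0\le j\le J$. Let $\Psi$ be the $j$-fold primitive of $\psi$. It is supported in $[z-\gamma/8,z+\gamma/8]$, is bounded by $2^{k^2J}$, and is orthogonal to all polynomials of degree less than $L-J$. On the event of Step 2 we subtract a Taylor polynomial from $\rho$ and obtain
$$\Big|\int\Psi(P)\,d\nu\Big|\le2^{-L}\exp(e^{Ck})\le\delta^{J+1},$$
provided that $L=\lceil e^{C'k}\rceil$ with $C'$ large. This fixes $L$.

We now recover the weights by differentiating in $\xi$. Consider the polynomial
$$T(\xi)=\sum_{i=0}^j\frac{\delta^i}{i!}\int\Psi^{(i)}(F(Y\theta))\,Q_\xi^i\,d\nu .$$
By Taylor's formula and the Lipschitz bound on $\psi$, we have $|T(\xi)|\le J^{CJ}\delta^{j+1}$ with probability at least $1/4$. So (2.3) gives $\|T\|_2\le J^{CJ}\delta^{j+1}$.

The coefficients of degree $j$ of $T$ are also its Hermite coefficients, so they are bounded by $\|T\|_2$. Among them are the numbers $(\delta^j/\alpha!)\int\psi(F(Y\theta))\,\theta^\alpha\,d\nu$ with $|\alpha|=j$. Therefore
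$$\Big|\int\psi(F(Y\theta))\,\theta^\alpha\,d\nu\Big|\le J^{CJ}\delta\qquad(|\alpha|\le J).$$
Expand $w(Y\theta)$ as in (2.5) and use $\mathbb E\|w(Y\cdot)\|^2_{L^2(\sigma)}=\|w\|_2^2$. Since $J^{CJ}\delta\le\varepsilon_0$, this proves (4.3).

*Step 4: combining the spheres.* Let $b(X)=\mathbb P(Y\in\mathcal B\mid X)$. Apply (4.2) to $w=\Pi_Jb^k$. The function $\min(t^2,1)$ is $2$-Lipschitz, so Lemma 2.1 gives
$$\mathbb Eb^{2k+1}=\mathbb E\big[\mathbf 1_{\{Y\in\mathcal B\}}b^{2k}\big]\le2^{-k}\,\mathbb Eb^{2k}+3\varepsilon_0.$$
According to whether $b\ge2^{1-k}$ or not, we have $2^{-k}b^{2k}\le\frac12b^{2k+1}+2^{-2k(k-1)}$. Hence $\mathbb Eb^{2k+1}\le7\varepsilon_0$.

For $i\le2k$, inequality (4.3) with $w=\Pi_Jb^i$ and Lemma 2.1 give $|\mathbb E[\psi(F)(1-b)b^i]|\le2\varepsilon_0$. Since
$$1=b^{2k+1}+\sum_{i=0}^{2k}(1-b)b^i,$$
we conclude that $|\mathbb E\psi(F)|\le(4k+9)\varepsilon_0\le2^{-k^2/8}$. ∎

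*Proof of Theorem 4.1.* By (2.2) we may assume that $F$ is a polynomial in finitely many Gaussian variables. Put $h=2^{-k^2-4}$. Let $I$ be an interval with $h\le|I|\le2^{k^2-4}$, and call it *regular* if it is not contained in $Z_{16|I|}$.

By duality, the $L^1(I)$-distance from $p_F$ to the polynomials of degree less than $L$ is the supremum of $\int\psi_0p_F$. Here $\psi_0$ runs over the functions that are supported in $I$, bounded by one and orthogonal to these polynomials. Convolve $\psi_0$ with the uniform density on $[0,h]$. By (2.1), this changes the integral by at most $Ch^{1/q}$. If $I$ is regular, Proposition 4.4 applies to the convolved function. So on a regular interval the distance is at most $e^{-ck^2}$.

Start from the centred interval of length $2^{k^2-4}$, and bisect every interval that is not regular until the length $h$ is reached. By the bound on the measure of $Z_\gamma$, each generation contains at most $e^{Ck}$ intervals that are not regular. The final partition therefore has at most $e^{Ck}$ intervals.

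On the regular ones let $p$ be the best approximating polynomial, and put $p=0$ elsewhere. Each remaining interval has probability at most $Ch^{1/q}$, and the complement of the initial interval has probability at most $C4^{-k^2}$. The total error is at most $e^{Ck-ck^2}$. It remains to take $k=\lceil C\sqrt{\log(1/\varepsilon)}\,\rceil$. ∎

## 5. Sharp bounds on a fixed Wiener chaos

### 5.1 The general case

We now state the three results announced in the introduction. The upper bounds hold on $\mathcal P_q$ for every $q\ge2$. The lower bounds hold already on $\mathcal P_q^\circ$, for every $q\ge3$.

**Theorem 5.1.** *Let $m\ge m_0(q)$.*

(a) *There are step functions $h_1,\dots,h_m:\mathbb R\to[-1,1]$ such that (1.1) holds for all $F,G\in\mathcal P_q$.*

(b) *Let $q\ge3$, and let $h_1,\dots,h_m$ be Borel functions of polynomial growth. Then there are $F,G\in\mathcal P_q^\circ$ with $\mathbb Eh_i(F)=\mathbb Eh_i(G)$ for all $i$ and $d_{TV}(F,G)\ge e^{-C\log^2m}$.*

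**Theorem 5.2.** *For $q\ge3$ and all sufficiently small $\varepsilon$,*
$$\exp\big(c\sqrt{\log(1/\varepsilon)}\big)\le\log\mathcal N_q(\varepsilon)\le\exp\big(C\sqrt{\log(1/\varepsilon)}\big).$$
*The same holds with $\mathcal P_q^\circ$ in place of $\mathcal P_q$, and with $d_K$ or $d_W$ in place of $d_{TV}$.*

**Theorem 5.3.** *Inequality (1.4) holds for all $F,G\in\mathcal P_q$ with different laws. If $q\ge3$, there are pairs in $\mathcal P_q^\circ$ with arbitrarily small $d_K>0$ and $d_{TV}\ge d_K\exp(c\sqrt{\log(1/d_K)})$.*

All lower bounds come from one construction. A sum of $k$ Hermite polynomials has exponentially many critical values. We add a small term that lets us adjust the singularities of the density at these values in exponentially many independent ways.

**Proposition 5.4.** *Let $q\ge3$, let $k$ be a large multiple of $4$, and put $D=\binom k{k/2}$. There is an $L^2$-continuous map $a\mapsto F_a$ from $[-1,1]^D$ to $\mathcal P_q^\circ$ such that*
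$$d_{TV}(F_a,F_{a'})\ge e^{-Ck^2}\qquad\text{whenever }\|a-a'\|_\infty\ge1.$$

*Proof.* *Step 1: one variable.* Let $H$ be the $q$th Hermite polynomial. Put $\iota=1$ if $q$ is odd and $\iota=2$ if $q$ is even. The critical points of $H$ are real and nondegenerate. The derivative of $H^2+H'^2/q$ is $2xH'^2/q$, so $|H(r)|$ increases strictly with $|r|$ along the critical points $r$. Hence $\varrho_v=r^\iota$ is determined by the critical value $v=H(r)$. As $q\ge3$, it takes at least two values.

For a standard Gaussian $x$, stationary phase gives
$$\mathbb E\big[x^{\iota j}e^{i\tau H(x)}\big]=\tau^{-1/2}\Big(\sum_vb_v\,\varrho_v^{\,j}\,e^{i\tau v}+O(1/\tau)\Big)\qquad(j=0,1;\ \tau\ge1).\tag{5.1}$$
Here $b_v\ne0$, because for even $q$ the points $\pm r$ contribute equally. Fix a small $\beta=\beta(q)>0$. Then the sums $\sum_{j=1}^k\beta^jv_j$, formed from different sequences of critical values, are $c\beta^k$-separated.

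*Step 2: the construction.* Let $x_1,\dots,x_k$ be independent standard Gaussians. We index the coordinates of $a$ by the sets $S\subset\{1,\dots,k\}$ of size $k/2$, and we put $l=\iota k/4$ and $x_S=\prod_{j\in S}x_j$.

Given $S$, list the variables $x_j$, $j\in S$, each $\iota$ times, as $e_1,\dots,e_{2l}$. Let $B_S$ be the $l\times l$ matrix with $e_{2j-1}$ in position $(j,j)$, with $e_{2j}$ in position $(j,j+1)$ for $j<l$, with $e_{2l}\exp(i\phi_S)$ in position $(l,1)$, and with zeros elsewhere. Here $\phi_S=\arccos((-1)^{l-1}a_S)$.

The bipartite graph of non-zero entries is a cycle. So every non-zero proper minor is a single monomial, and the determinant is a sum of two. The Cauchy–Binet formula gives
$$\det(I+s^2B_S^*B_S)=1+R_S(sx)+2a_Ss^{2l}x_S^\iota .$$
The polynomial $R_S$ does not depend on $a$. It is a sum of at most $4^l$ monic monomials of degree at least two.

Let $u_S,u_S'\in\mathbb C^l$ have independent standard Gaussian real and imaginary parts. Put $T=\Lambda^k$, where $\Lambda$ is a large constant, and
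$$\widetilde F_a=\sum_{j=1}^k\beta^jH(x_j)+T^{-2}\sum_S\operatorname{Re}\langle B_Su_S,u'_S\rangle .$$
Its variance does not depend on $a$ and lies in $[c,C]$. Let $t\in[T,2T]$, $s=t/T^2$ and $\tau_j=t\beta^j$. Conditioning on $x$, we find that its characteristic function is
$$\varphi_a(t)=\mathbb E\big[e^{i\sum_j\tau_jH(x_j)}G_a(x)\big],\qquad G_a(x)=\prod_S\big(1+R_S(sx)+2a_Ss^{2l}x_S^\iota\big)^{-1}.$$

*Step 3: separation.* In this step the constants $C$ do not depend on $\Lambda$, and $k$ is large in terms of $\Lambda$. Put $A(y)=\sum_S(a_S-a'_S)y_S$. On the complex polydisc $|x_j|\le2k^2$, each factor of $G_a$ is $1+O(C^k/T^2)$. Integrating the $a$-derivative along the segment from $a'$ to $a$ gives
$$G_a-G_{a'}=-2s^{2l}\big(A(x_1^\iota,\dots,x_k^\iota)+E(x)\big),\qquad|E(x)|\le\frac{C^k}T\prod_j(1+|x_j|^2),$$
where $E$ is holomorphic on the polydisc. Restricting the real integrals to $|x_j|\le k^2$ causes errors of at most $e^{-k^4/3}$, which are negligible below.

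To estimate the contribution of $E$, deform each segment $[-k^2,k^2]$ into the curve $x+i\kappa H'(x)(1+x^2)^{-q}$, joined to the endpoints by vertical pieces. If $\kappa=\kappa(q)$ is small, Taylor's formula gives $\operatorname{Im}H\ge cH'(x)^2(1+x^2)^{-q}$ on the curve and $\operatorname{Im}H\ge0$ on the vertical pieces. The zeros of $H'$ are simple. Hence, along this contour,
$$\int\big|e^{i\tau H(x)-x^2/2}\big|\,(1+|x|^2)\,|dx|\le C\tau^{-1/2}\qquad(1\le\tau\le2T).$$
For the contribution of $A$ we use (5.1) in each variable. Altogether,
$$\varphi_a(t)-\varphi_{a'}(t)=-2s^{2l}\prod_j\tau_j^{-1/2}\Big[\sum_{v_1,\dots,v_k}b_{v_1}\cdots b_{v_k}\,A(\varrho_{v_1},\dots,\varrho_{v_k})\,e^{it\sum_j\beta^jv_j}+O(C^k/T)\Big].$$

The polynomial $A$ is multilinear and has a coefficient of modulus at least one. By interpolation on two values of $\varrho$, some coefficient of the exponential sum has modulus at least $C^{-k}$. All of them are at most $C^k$. Averaging against the corresponding exponential over $t\in[T,2T]$ recovers this coefficient up to $O(C^k/T)$, because the frequencies are separated.

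Now fix $\Lambda=\Lambda(q)$ large. Then the bracket has modulus at least $C^{-k}/2$ for some $t\in[T,2T]$. For this $t$, we get $|\varphi_a(t)-\varphi_{a'}(t)|\ge e^{-C'k^2}$ with $C'=C'(q)$.

*Step 4: realization in $\mathcal H_q$.* Replace each real coordinate of each $u_S$ by a normalized sum of $N$ independent copies of the $(q-2)$th Hermite polynomial of a Gaussian variable. The resulting random variable belongs to $\mathcal H_q$ and has the same variance. By the central limit theorem, its characteristic function converges to $\varphi_a$ as $N\to\infty$, uniformly in $a$ and in $t\in[T,2T]$. We fix a large $N$ and normalize the variance. Since $|\mathbb Ee^{itF}-\mathbb Ee^{itG}|\le2d_{TV}(F,G)$, the claim follows. ∎

The next lemma links entropy to the comparison of distances.

**Lemma 5.5.** *Let $\varepsilon\le1/2$ and $K\ge1$. Suppose that all distinct members of $\mathcal F\subset\mathcal P_q$ satisfy $\varepsilon<d_{TV}\le Kd_K$. Then $\log|\mathcal F|\le CK\log^2(K/\varepsilon)$.*

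*Proof.* Consider a subfamily of total variation diameter at most $r$, where $\varepsilon\le r\le1$, and fix a member $F_0$. For each member $F$, the function $\Delta_F(x)=\mathbb P(F\le x)-\mathbb P(F_0\le x)$ has variation at most $2r$. Put $u=r/(6K)$. By (2.1) and Chebyshev's inequality, a fixed grid of at most $u^{-C}$ points cuts $\mathbb R$ into intervals that have probability at most $u$ for all elements of $\mathcal P_q$.

We encode $F$ by passing through the grid from left to right with a marker that starts at zero. Whenever the marker differs from $\Delta_F$ by more than $u$, we move it in steps of $\pm u$ until the difference is at most $u/2$. Each step accounts for variation at least $u/2$ of $\Delta_F$. So there are at most $24K$ steps, and at most $u^{-CK}$ codes.

Members with the same code satisfy $d_K\le3u$, hence $d_{TV}\le r/2$. Starting from $r=1$, we reach singletons after $\lceil\log_2(1/\varepsilon)\rceil$ such subdivisions. ∎

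We use Theorem 4.1 through an argument that is standard in density estimation [5]. The difference of the approximations of $p_F$ and $p_G$ has constant sign on each of at most $10M^2$ intervals. On each of them, the integral of $p_F-p_G$ is at most $2d_K$ in modulus. Therefore, for $0<\varepsilon\le1/2$,
$$d_{TV}(F,G)\le2\varepsilon+\exp\big(C\sqrt{\log(1/\varepsilon)}\big)\,d_K(F,G)\qquad(F,G\in\mathcal P_q).\tag{5.2}$$

*Proof of Theorem 5.2.* By (5.2) with $\varepsilon/4$, every $\varepsilon$-separated family satisfies the hypothesis of Lemma 5.5 with $K=\exp(C\sqrt{\log(1/\varepsilon)})$. This gives the upper bound. The vertices of the cube in Proposition 5.4 give $2^D$ laws that are $e^{-Ck^2}$-separated, where $D\ge2^k/(k+1)$. This gives the lower bound. The other distances are covered by (2.2). ∎

*Proof of Theorem 5.3.* If $d_K\le1/2$, take $\varepsilon=d_K$ in (5.2). Otherwise (1.4) is trivial for $C\ge1$.

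For the converse, let $K$ be the largest ratio $d_{TV}/d_K$ among the $2^D$ vertex laws. Lemma 5.5 gives $D\le CK(k^2+\log K)^2$, so $K\ge e^{k/2}$. The extremal pair has $d_K\le e^{-k/2}$. By (2.2) it also has $d_K\ge e^{-Ck^2}$, and the claim follows. ∎

*Proof of Theorem 5.1.* (a) By (2.1) and Chebyshev's inequality, there is a family $\mathcal I$, consisting of $\ell\le C\log(1/\varepsilon)$ dyadic generations of a fixed interval, such that on $\mathcal P_q$
$$d_K(F,G)\le2\varepsilon+\ell\max_{I\in\mathcal I}|\mathbb P(F\in I)-\mathbb P(G\in I)|.$$
Let $h=\ell^{-1}\sum_{I\in\mathcal I}\pm\mathbf 1_I$, with independent random signs. For fixed $F$ and $G$, with probability at least $1/2$ the number $\ell\,|\mathbb Eh(F)-\mathbb Eh(G)|$ is at least the above maximum. This is seen by conditioning on all signs except that of a maximizing interval.

If $\mathcal N_q(\varepsilon)^2<2^m$, we can therefore choose $h_1,\dots,h_m$ such that every pair from a maximal $\varepsilon$-separated set has this property for some $h_i$. Approximating arbitrary $F,G$ by members of this set and using (5.2), we obtain
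$$d_{TV}(F,G)\le\exp\big(C\sqrt{\log(1/\varepsilon)}\big)\Big(\max_i|\mathbb Eh_i(F)-\mathbb Eh_i(G)|+\varepsilon\Big).$$
Take $\varepsilon=\exp(-c_1\log^2m)$ with $c_1$ small. Then the prefactor is at most $m$, and $\mathcal N_q(\varepsilon)^2<2^m$ by the entropy upper bound. This proves (1.1).

(b) Choose $k\le C\log m$ with $D>m$. The map $a\mapsto(\mathbb Eh_i(F_a))_{i\le m}$ is continuous, by (2.2) and because all moments are bounded on $\mathcal P_q$. By the Borsuk–Ulam theorem, it takes the same value at two points $a$ and $-a$ of the boundary of $[-1,1]^D$. Proposition 5.4 completes the proof. ∎

**Remark 5.6.** Given $n$ independent observations of an unknown $F\in\mathcal P_q$, choose a law from $\mathcal P_q$ that nearly minimizes the Kolmogorov distance to the empirical law. By (5.2) and the Dvoretzky–Kiefer–Wolfowitz inequality, its expected total variation error is at most $n^{-1/2}\exp(C\sqrt{\log n})$. So these laws can be estimated at an almost parametric rate, although they depend on infinitely many parameters.

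### 5.2 The case of the second Wiener chaos

The assumption $q\ge3$ in Theorem 5.2 cannot be dropped.

**Proposition 5.7.** *For $\varepsilon\le1/2$ we have $\log\mathcal N_2(\varepsilon)\le C\log^3(1/\varepsilon)$.*

*Proof.* Write $F=\sum_j(\lambda_j(x_j^2-1)+b_jx_j)$ with independent standard Gaussians $x_j$. The logarithm of its characteristic function is
$$-\sum_j\Big(\frac12\log(1-2i\lambda_jt)+i\lambda_jt+\frac{b_j^2t^2}{2(1-2i\lambda_jt)}\Big).$$
On the sector $|\arg t|<\pi/4$ it is holomorphic and bounded by $C|t|^2$.

Let $\eta=\varepsilon^{C_1}$, and cover $[\eta,1/\eta]$ by $O(\log(1/\varepsilon))$ intervals of the form $[t,1.1t]$. On each of them, this function is determined up to $\eta$ by $O(\log(1/\varepsilon))$ Taylor coefficients, each specified by $O(\log(1/\varepsilon))$ binary digits. So $O(\log^3(1/\varepsilon))$ digits determine the characteristic function up to $O(\eta)$ on $[\eta,1/\eta]$. For $|t|\le\eta$ it equals $1+O(t^2)$.

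If two laws have the same digits, Fourier inversion shows that their convolutions with $N(0,\eta)$ are at Kolmogorov distance $O(\eta\log(1/\eta))$. By (2.1) and (2.2), the laws themselves are within $\varepsilon$ in total variation once $C_1$ is large. ∎
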